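# Ground states and the Pohozaev identity for nonlocal PDEs with continuous nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fractional Schrödinger and fractional Choquard equations whose nonlinearity $f$ is only continuous. For every $s\in(0,1)$ we prove that no nontrivial nonnegative solution lies below the Mountain Pass level, assuming $f\ge0$ on $(0,\infty)$ in the Choquard case. When $f$ vanishes on the negative half-line, the known solutions with free or prescribed mass are therefore ground states. We also prove the Pohozaev identity for every weak solution when $s\ge\frac12$, or when $f$ is Hölder continuous with exponent $\sigma>\frac{1-2s}{1+2s}$. Finally, for $s<\frac1{15}$ and $\sigma<\frac{1-15s}{1+2s}$, we construct positive solutions which violate the identity, and sign-changing solutions with negative energy.

## 1. Introduction

In this paper we consider weak solutions $u\in H^s(\mathbb R^N)$ of
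$$(-\Delta)^su+\mu u=W_u\,f(u)\quad\text{in }\mathbb R^N,\tag{1.1}$$
where $N\ge2$, $s\in(0,1)$, $\mu>0$, $f\in C(\mathbb R)$ and $F(t):=\int_0^tf$. We write $2^*_s:=\frac{2N}{N-2s}$ and treat two cases together.

- **(S)** *Fractional Schrödinger equation.* Here $\alpha:=0$, $W_u\equiv1$ and $\mathcal N(u):=\int F(u)$. We assume $f(t)=o(|t|)$ as $t\to0$, and $|f(t)|\le C(|t|+|t|^{2^*_s-1})$.
- **(C)** *Fractional Choquard equation.* Here $\alpha\in(0,N)$, $I_\alpha$ is the Riesz potential, $W_u:=I_\alpha*F(u)$ and $\mathcal N(u):=\frac12\int W_uF(u)$. We assume $|f(t)|\le C(|t|^{\frac\alpha N}+|t|^{\frac{\alpha+2s}{N-2s}})$.

With $\mathcal T(u):=\|(-\Delta)^{s/2}u\|_2^2$, the energy and the Pohozaev functional are
$$\mathcal J(u):=\tfrac12\mathcal T(u)+\tfrac\mu2\|u\|_2^2-\mathcal N(u),\qquad \mathcal P(u):=\tfrac{N-2s}2\mathcal T(u)+\tfrac{N\mu}2\|u\|_2^2-(N+\alpha)\mathcal N(u).$$
We compare the Mountain Pass level $a(\mu)$ of $\mathcal J$ with
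$$e(\mu):=\inf\{\mathcal J(u)\mid u\ne0,\ \mathcal J'(u)=0\},\qquad p(\mu):=\inf\{\mathcal J(u)\mid u\neq0,\ \mathcal P(u)=0\}.$$
Minimizers for $e(\mu)$ are called *ground states*, and minimizers for $p(\mu)$ *Pohozaev minima*. The assumptions of Berestycki–Lions type [2] are the following.

- **(BL)** In case (S), $f(t)=o(|t|^r)$ at infinity for some $r<2^*_s-1$, and $F(t_0)>\frac\mu2t_0^2$ for some $t_0>0$. In case (C), $F\not\equiv0$, $F(t)=o(|t|^{\frac{N+\alpha}N})$ at zero, and $F(t)=o(|t|^{\frac{N+\alpha}{N-2s}})$ at infinity.

The basic existence theorem in Gallo's thesis [13, Theorems 2.2.3 and 4.2.1, Proposition 4.3.1] is due to Byeon, Kwon and Seok [4] in case (S), and to Cingolani, Gallo and Tanaka [8] in case (C).

**Theorem 1.1** ([4, 8, 13]). *Assume (BL). Then (1.1) has a radial solution of Mountain Pass type which satisfies $\mathcal P=0$ and minimizes $\mathcal J$ among the nonzero radial functions with $\mathcal P=0$.*

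The normalized solutions of [13, Theorems 2.1.1, 2.1.2, 4.2.2, 4.2.3] are also found on the Pohozaev set. When $s=1$ this set contains every solution, and hence $e=p=a$ [14, 16]. When $s<1$, the available proofs of the identity $\mathcal P(u)=0$ for (1.1) pass through the differentiability of $u$ [4, 7, 9], which is not known for continuous $f$ and $s\le\frac12$.

Two questions were thus left open: whether the solution of Theorem 1.1 is a ground state [13, Section 2.2, Remarks 4.3.3 and 4.3.5], and whether every weak solution satisfies the identity [4, 9, 13]. Our first result needs no regularity of $f$ and no restriction on $s$.

**Theorem 1.2.** *Assume (S), or (C) with $f\ge0$ on $(0,\infty)$. Let $u\ge0$ be a nontrivial weak solution of (1.1). Then*
$$\mathcal J(u)\ge p(\mu)=a(\mu).$$
*If equality holds, then $\mathcal P(u)=0$, and $u$ is strictly positive and radially nonincreasing about some point.*

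**Corollary 1.3.** *In the setting of Theorem 1.2, let $f\equiv0$ on $(-\infty,0]$.*

*(i) If (BL) holds, then $e(\mu)=p(\mu)=a(\mu)$ and the solution of Theorem 1.1 is a ground state. Ground states and Pohozaev minima coincide.*

*(ii) Let $u$ minimize $\frac12\mathcal T-\mathcal N$ among radial functions of mass $\|u\|_2^2=m>0$, with Lagrange multiplier $\mu>0$. Then $u$ is a ground state of (1.1).*

The sign condition in the corollary is the one used in [4] and in [13, Chapter 5]. For such $f$, part (ii) applies to the normalized solutions above, which are constrained minima by [13, Sections 2.8 and 4.2.2]. See [15] for the case $s=1$.

We then turn to the identity itself.

**Theorem 1.4.** *Assume (S) or (C). A weak solution $u$ of (1.1) satisfies $\mathcal P(u)=0$ in each of the following cases:*

*(i) $s\ge\frac12$;*

*(ii) $s<\frac12$ and $f\in C^{0,\sigma}_{loc}(\mathbb R)$ with $\sigma>\frac{1-2s}{1+2s}$;*

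*(iii) $u\in BV_{loc}(\mathbb R^N)$.*

In case (S), [4] requires $\sigma>1-2s$ for $s\le\frac12$. In case (C), [13, Theorem 4.7.2] and [9] require a bounded solution and a Hölder continuous $f$ for every $s$. For $s<\frac12$ they further ask for $\alpha<2$ and $\sigma>1-2s$, or for $s\ge\frac14$, $\alpha>1-2s$ and $\sigma>\frac{1-2s}{2s}$.

Our last result shows that, in full generality, both questions have a negative answer.

**Theorem 1.5.** *Let $N\ge2$, $\mu>0$, $0<s<\frac1{15}$ and $0<\sigma<\frac{1-15s}{1+2s}$. For each statement below there is a bounded nondecreasing $f\in C^{0,\sigma}(\mathbb R)$, vanishing near $0$ and satisfying (S) and (BL), for which the statement holds.*

*(i) $f\equiv0$ on $(-\infty,0]$, and (1.1) has uncountably many positive radial solutions with $\mathcal P>0$. None of them is radially nonincreasing.*

*(ii) Equation (1.1) has a sign-changing radial solution with $\mathcal J<0$. In particular $e(\mu)<0<a(\mu)$.*

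**Remark 1.6.** By (i), Theorem 1.2 cannot be deduced from a Pohozaev identity. By (ii), its assumption $u\geq0$ cannot be dropped. If $\sigma_*(s)$ is the infimum of the Hölder exponents which guarantee the identity in case (S), then
$$\frac{4s}{1+2s}\le1-\sigma_*(s)\le\frac{17s}{1+2s}\qquad\text{for }s<\tfrac1{15}.$$
Thus Theorem 1.4 has the right order as $s\to0$. We do not determine $\sigma_*(s)$, and we do not know whether continuity suffices for some $s\in[\frac1{15},\frac12)$. We give no counterexample for odd $f$ or in case (C).

To prove Theorem 1.2 we replace the path $t\mapsto u(\cdot/t)$ of [14] by the maxima and minima of $u$ over balls. These are the sup- and inf-convolutions familiar from free boundary theory [6]. The monotonicity of the energy along an ordered family of sub- or supersolutions is the idea behind calibrations; see [5] for the fractional Laplacian.

Theorem 1.4 is obtained by testing the equation with deformations of $u$. This device was recently used by Ortega [17] for Lipschitz nonlinearities in bounded domains, and by Perera and Sportelli [18] for weighted powers. The kernel (4.1) appears in [11, 9], and the exponent count is of Onsager type [10].

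The solutions of Theorem 1.5 are built on a Cantor set of spheres. The construction is inspired by Whitney's function [20], and its building block resembles the bumps of Amari [1].

The paper is organized as follows. Section 2 collects some preliminaries. Section 3 contains the proofs of Theorem 1.2 and Corollary 1.3. Theorem 1.4 is proved in Section 4, and Theorem 1.5 in Section 5.

## 2. Preliminaries

We use on $H^s(\mathbb R^N)$ the norm $\|u\|^2:=\mathcal T(u)+\mu\|u\|_2^2$, with scalar product $\langle\cdot,\cdot\rangle$. Setting $h_v:=W_vf(v)$, we have $\mathcal J'(v)\varphi=\langle v,\varphi\rangle-\int h_v\varphi$. If $v\in L^2\cap L^\infty$, then $h_v\in L^2$. In case (C) this holds because $W_v\in L^{\frac{2N}{N-\alpha}}$ by the Hardy–Littlewood–Sobolev inequality, while $f(v)\in L^{\frac{2N}\alpha}$.

The heat kernel $H_t$ of $(-\Delta)^s$ is positive and radially decreasing, and $H_t(y)/t\to C_{N,s}|y|^{-N-2s}$ as $t\to0$ [3]. The Bessel kernel $K_\mu=\int_0^\infty e^{-\mu t}H_t\,dt$ inverts $(-\Delta)^s+\mu$. It satisfies $\mu\|K_\mu\|_1=1$ and $K_\mu\in L^r$ for $1\le r<\frac N{N-2s}$.

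**Lemma 2.1.** *If $u$ is a weak solution, then $W_u$ is bounded and continuous, $u\in H^{2s}$, and $u,(-\Delta)^su\in L^2\cap C_0$.*

**Proof.** We have $u=K_\mu*h_u$. In case (S), every weak solution is bounded [13, Section 1.2.5]. In case (C), every weak solution satisfies $W_u\in C_0$ [13, Proposition 4.4.6]. Hence, with $E:=\{|u|>1\}$ and $\theta:=\max\{1,\frac{\alpha+2s}{N-2s}\}<2^*_s-1$,
$$|u|\le C+CK_\mu*(|u|^\theta\mathbf 1_E).$$
By Young's inequality, $u\in L^r(E)$ with $r\ge2^*_s$ implies $u\in L^{r_1}(E)$ whenever $\frac1{r_1}>\frac\theta r-\frac{2s}N$. Since $\frac{\theta-1}{2^*_s}<\frac{2s}N$, finitely many steps give $u\in L^\infty$.

In both cases $h_u\in L^2\cap L^\infty$. So $u$ lies in $H^{2s}$ and is uniformly continuous, and the claims follow. ∎

If $z,(-\Delta)^sz\in L^2\cap C_0$, then $z-H_t*z=\int_0^tH_\tau*(-\Delta)^sz\,d\tau$, so that
$$t^{-1}(z-H_t*z)\to(-\Delta)^sz\quad\text{uniformly as }t\to0.\tag{2.1}$$
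Fatou's lemma then gives a strong maximum principle for such $z$:
$$z\ge0,\quad z(x_0)=0,\quad(-\Delta)^sz(x_0)\ge0\quad\Longrightarrow\quad z\equiv0.\tag{2.2}$$

We next recall the geometry of the fibers
$$\mathcal J(v(\cdot/t))=\tfrac12t^{N-2s}\mathcal T(v)+\tfrac\mu2t^N\|v\|_2^2-t^{N+\alpha}\mathcal N(v),\qquad t>0.$$
The functions $v$ whose fiber tends to $-\infty$ form an open set, which contains $\{\mathcal P=0\}\setminus\{0\}$. For such $v$ the fiber has a unique critical point $t(v)$. It is the global maximum, it depends continuously on $v$, and $\mathcal P(v(\cdot/t(v)))=0$.

Since $\mathcal N(v)=o(\|v\|^2)$, we have $\mathcal P>0$ in a punctured neighborhood of $0$. Moreover
$$\mathcal J(v)\ge\frac{\mathcal P(v)}{N+\alpha}+\frac sN\mathcal T(v).\tag{2.3}$$
Thus every path from $0$ to $\{\mathcal J<0\}$ meets $\{\mathcal P=0\}\setminus\{0\}$. As the fibers provide such paths, $a(\mu)=p(\mu)>0$.

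The next fact is known [4, 13]; we include a short proof.

**Lemma 2.2.** *Every Pohozaev minimum $v$ is a weak solution.*

**Proof.** Let $\varphi\in H^s$ and $t_\epsilon:=t(v+\epsilon\varphi)$, so that $t_\epsilon\to1$ as $\epsilon\to0$. The three functionals in the fiber are of class $C^1$, hence
$$p(\mu)\le\mathcal J\big((v+\epsilon\varphi)(\cdot/t_\epsilon)\big)=\mathcal J(v(\cdot/t_\epsilon))+\epsilon\mathcal J'(v)\varphi+o(\epsilon)\le p(\mu)+\epsilon\mathcal J'(v)\varphi+o(\epsilon).$$
Since $\epsilon$ can have either sign, $\mathcal J'(v)\varphi=0$. ∎

## 3. Least energy: an ordered path through a solution

In this Section $f$ and $u$ are as in Theorem 1.2. We set
$$u^\rho(x):=\max_{|a|\le\rho}u(x+a)\ \ (\rho\ge0),\qquad u^\rho(x):=\min_{|a|\le-\rho}u(x+a)\ \ (\rho\le0),\qquad u^{-\infty}:=0.$$
Since $u\in C_0$, the map $\rho\in[-\infty,\infty)\mapsto u^\rho$ is nondecreasing and continuous in $L^\infty$.

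### 3.1 Subsolutions and supersolutions

**Lemma 3.1.** *We have $u^\rho\in L^2$ for every $\rho>0$.*

**Proof.** For a finite set $A\subset\overline B_\rho$ write $w^A:=\max_{a\in A}|w(\cdot+a)|$. We claim that, uniformly in $A$,
$$\|h_u^A\|_2\le C(1+\|u^A\|_2).\tag{3.1}$$
In case (S) this follows from $|h_u|\le Cu$. In case (C) we have $0\le F(u)\le Cu$, and $I_\alpha(x+a)\le CI_\alpha(x)$ for $|a|\le\rho$ and $|x+a|\ge2\rho$. Therefore $W_u^A\le C(I_\alpha\mathbf 1_{B_{2\rho}})*u^A+CW_u$, and
$$\|h_u^A\|_2\le C\|u^A\|_2+C\|W_u\|_{\frac{2N}{N-\alpha}}\|u^A\|_2^{\alpha/N},$$
which gives (3.1).

For $\delta>0$, the function $\overline K:=\sup_{|a|\le\rho}(K_\mu\mathbf 1_{B_\delta^c})(\cdot+a)$ is integrable, and
$$u^A\le(K_\mu\mathbf 1_{B_\delta})*h_u^A+\overline K*|h_u|.$$
If $\delta$ is small, Young's inequality and (3.1) bound $\|u^A\|_2$ independently of $A$. We conclude by letting $A$ increase to a dense subset of $\overline B_\rho$. ∎

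Fix $\bar\rho>0$. If $0\le v,w\le u^{\bar\rho}$, then
$$|W_vf(w)|\le G,\tag{3.2}$$
where $G:=Cu^{\bar\rho}$ in case (S) and $G:=CW_{u^{\bar\rho}}(u^{\bar\rho})^{\alpha/N}$ in case (C). By Lemma 3.1, $G\in L^2$.

**Lemma 3.2.** *The functions $u^\rho$, $\rho\le\bar\rho$, are bounded in $H^s$, and*
$$\rho\,\mathcal J'(u^\rho)\varphi\le0\qquad\text{for every }0\le\varphi\in H^s.\tag{3.3}$$

**Proof.** Let $\rho>0$ and $v:=u^\rho$. Given $x$, choose $|a|\le\rho$ with $v(x)=u(x+a)$. Since $v\ge u(\cdot+a)$, we have $W_u(x+a)\le W_v(x)$, and by (2.1)
$$\frac{(v-H_t*v)(x)}t\le\frac{(u-H_t*u)(x+a)}t=W_u(x+a)f(v(x))-\mu v(x)+o(1)\le h_v(x)-\mu v(x)+o(1),$$
uniformly in $x$. The values of $f$ are compared at the same argument, so only continuity is used. Integrating against nonnegative test functions we obtain $(-\Delta)^sv+\mu v\le h_v$ in the sense of distributions. For $\rho<0$ all the inequalities are reversed.

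We now mollify the inequality, and denote mollifications by the subscript $\epsilon$. For $\rho>0$, testing with $v_\epsilon$ gives $\|v_\epsilon\|^2\le\|G\|_2\|u^{\bar\rho}\|_2$. For $\rho<0$, testing with $(u-v)_\epsilon\ge0$ gives $\|v_\epsilon\|^2\le\|v_\epsilon\|\|u\|+\|G\|_2\|u\|_2$. This proves the bound in $H^s$, and (3.3) follows by density. ∎

**Lemma 3.3.** *The map $\rho\in[-\infty,\infty)\mapsto u^\rho\in H^s$ is continuous, and $\mathcal J(u^\rho)\le\mathcal J(u)$ for every $\rho\in\mathbb R$.*

**Proof.** **Step 1:** *Continuity.* Let $\rho_1<\rho_2\le\bar\rho$, $\varphi:=u^{\rho_2}-u^{\rho_1}$ and $\bar\varphi:=\min\{u^{\bar\rho},\|\varphi\|_\infty\}$, so that $0\le\varphi\le\bar\varphi$. Each $\mathcal J'(u^{\rho_i})$ has constant sign on nonnegative functions. Hence
$$|\mathcal J'(u^{\rho_i})\varphi|\le|\mathcal J'(u^{\rho_i})\bar\varphi|\le C\|\bar\varphi\|.$$
By (3.2) we get $|\langle u^{\rho_i},\varphi\rangle|\le C\|\bar\varphi\|$, and so $\|\varphi\|^2\le C\|\bar\varphi\|$. Dominated convergence in the Gagliardo seminorm shows that $\|\bar\varphi\|\to0$ as $\|\varphi\|_\infty\to0$.

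**Step 2:** *Energy.* Let $v_i:=u^{i\rho/n}$ and $\delta_i:=v_i-v_{i-1}$ for $i=1,\dots,n$. Each $\delta_i$ has the sign of $\rho$. By convexity and (3.3),
$$\tfrac12\|v_i\|^2-\tfrac12\|v_{i-1}\|^2\le\langle v_i,\delta_i\rangle\le\int W_{v_i}f(v_i)\delta_i .$$
In both cases (S) and (C),
$$\mathcal N(v_i)-\mathcal N(v_{i-1})=\int\tfrac12(W_{v_i}+W_{v_{i-1}})f(w_i)\,\delta_i$$
for some $w_i$ between $v_{i-1}$ and $v_i$. Therefore
$$\mathcal J(u^\rho)-\mathcal J(u)\le\int\sum_{i=1}^n\Big[W_{v_i}f(v_i)-\tfrac12(W_{v_i}+W_{v_{i-1}})f(w_i)\Big]\delta_i .$$
For a.e. $x$ the bracket tends to $0$ as $n\to\infty$, uniformly in $i$. For $\bar\rho\ge|\rho|$ it is bounded by $2G$, while $\sum_i|\delta_i|\le u^{\bar\rho}$. Dominated convergence gives the claim. ∎

### 3.2 Crossing the Pohozaev set

**Proof of Theorem 1.2.** For $\rho>0$, the function $u^\rho$ equals $\max u$ on a ball of radius $\rho$. By the Sobolev inequality, $\mathcal T(u^\rho)\to\infty$ as $\rho\to\infty$. Lemma 3.3 and (2.3) then give $\mathcal P(u^\rho)<0$ for large $\rho$.

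Set $\rho_0:=\inf\{\rho\mid\mathcal P(u^\rho)<0\}$ and $v:=u^{\rho_0}$. Since $\mathcal P\ge0$ near $0$, continuity yields $\rho_0\in\mathbb R$, $v\ne0$ and $\mathcal P(v)=0$. Thus
$$p(\mu)\le\mathcal J(v)\le\mathcal J(u).$$

Assume now $\mathcal J(u)=p(\mu)$. Then $v$ is a Pohozaev minimum, and a solution by Lemma 2.2. Take any $x_0$, and choose $|a|\le|\rho_0|$ with $v(x_0)=u(x_0+a)$. The function $z:=|v-u(\cdot+a)|$ is a difference of two ordered solutions. It vanishes at $x_0$, and
$$(-\Delta)^sz(x_0)=|W_v(x_0)-W_u(x_0+a)|\,f(v(x_0))\ge0.$$
By (2.2), $v=u(\cdot+a)$. Since $u$ and $v$ are ordered and have the same $L^2$-norm, $u=v$. Hence $\mathcal P(u)=0$. Applying (2.2) to $u$ itself shows that $u>0$.

Let $u^*$ be the Schwarz rearrangement of $u$. Then $\|u^*\|_2=\|u\|_2$ and $\mathcal T(u^*)\le\mathcal T(u)$. Also $\mathcal N(u^*)\ge\mathcal N(u)$, by Riesz's inequality in case (C). With $t:=t(u^*)$ we obtain
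$$p(\mu)\le\mathcal J(u^*(\cdot/t))\le\mathcal J(u(\cdot/t))-\tfrac12t^{N-2s}\big(\mathcal T(u)-\mathcal T(u^*)\big).\tag{3.4}$$
As $\mathcal J(u(\cdot/t))\le p(\mu)$, it follows that $\mathcal T(u)=\mathcal T(u^*)$. By the strict rearrangement inequality [12, Theorem A.1], this equality forces $u$ to be a translate of $u^*$. ∎

**Proof of Corollary 1.3.** Testing with the negative part shows that every solution is nonnegative. So $e(\mu)\ge p(\mu)$ by Theorem 1.2. Replacing $v$ by $(v_+)^*$ does not increase its fiber, so $p(\mu)$ can be computed on radial functions. Now (i) follows from Theorems 1.1 and 1.2 and Lemma 2.2.

For (ii), let $v\ne0$ be radial with $\mathcal P(v)=0$, and choose $t$ with $\|v(\cdot/t)\|_2^2=m$. Then $\mathcal J(u)\le\mathcal J(v(\cdot/t))\le\mathcal J(v)$. Hence $\mathcal J(u)\le p(\mu)\le e(\mu)$. ∎

## 4. The Pohozaev identity without differentiability

**Proof of Theorem 1.4.** Let $X\in C_c^\infty(\mathbb R^N,\mathbb R^N)$ have flow $\Phi_\tau$, and write $v_\tau:=v\circ\Phi_\tau$. Set
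$$Z_\theta(x,y):=\operatorname{div}X(x)+\operatorname{div}X(y)-\theta\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.\tag{4.1}$$

**Step 1:** *Quadratic forms.* Consider $Q_1:=\langle\cdot,\cdot\rangle$ on $H^s$, and $Q_2(v,w):=\int(I_\alpha*v)w$ on $L^{\frac{2N}{N+\alpha}}$. The change of variables $\Phi_{-\tau}$ multiplies $|x-y|^{-\theta}dx\,dy$ by $1-\tau Z_\theta+O(\tau^2)$, uniformly in $(x,y)$. Hence
$$Q_i(v_\tau,w_\tau)=Q_i(v,w)-\tau\dot Q_i(v,w)+O(\tau^2),$$
uniformly on bounded sets. Here $\dot Q_i$ are the bounded symmetric forms given by
$$\dot Q_1(v,v)=\frac{C_{N,s}}2\iint\frac{|v(x)-v(y)|^2}{|x-y|^{N+2s}}Z_{N+2s}+\mu\int v^2\operatorname{div}X,\qquad\dot Q_2(v,v)=\iint I_\alpha(x-y)v(x)v(y)Z_{N-\alpha}.$$
We apply the expansion to the pair $(v_{-\tau},v)$. Since $v_{-\tau}\to v$ in norm,
$$Q_i(v,v_\tau-v_{-\tau})=-\tau\dot Q_i(v,v)+o(\tau).\tag{4.2}$$

**Step 2:** *The Taylor remainder.* Let $\omega_f$ be the modulus of continuity of $f$ on $[-\|u\|_\infty,\|u\|_\infty]$. We claim that
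$$\int\omega_f(|u_\tau-u|)\,|u_\tau-u|=o(|\tau|).\tag{4.3}$$
The integrand is supported in $\operatorname{supp}X$. If $u\in BV_{loc}$, then $\|u_\tau-u\|_1\le C|\tau|$ and $\|u_\tau-u\|_\infty\to0$, which gives (4.3). This covers (iii), and also (i), where $u\in H^{2s}\subset H^1$.

In case (ii) we may assume $\sigma<1-2s$. We use the following estimates [19, Propositions 2.8 and 2.9]. For bounded $u$, the condition $(-\Delta)^su\in L^\infty$ gives $u\in C^{0,\gamma}$ for every $\gamma<2s$. The condition $(-\Delta)^su\in C^{0,\gamma}$ gives $u\in C^{0,\gamma+2s}$ when $\gamma+2s<1$.

If $u\in C^{0,\gamma}$, then $W_u\in C^{0,\gamma}$. Indeed, in case (C) a smooth cutoff splits $I_\alpha$ into an integrable kernel, which preserves the Hölder continuity of $F(u)$, and a kernel with gradient in $L^{\frac{2N}{N-\alpha}}$, which contributes a Lipschitz function.

Thus $u\in C^{0,\gamma}$ with $\gamma<\frac{2s}{1-\sigma}$ implies $(-\Delta)^su\in C^{0,\sigma\gamma}$, and so $u\in C^{0,\sigma\gamma+2s}$. By iteration, $u\in C^{0,\gamma}$ for every $\gamma<\frac{2s}{1-\sigma}$. Since $\sigma>\frac{1-2s}{1+2s}$, we can choose $\gamma$ with $\gamma(1+\sigma)>1$, and (4.3) follows.

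**Step 3:** *Conclusion.* We test the equation with $u_\tau-u_{-\tau}$. By (4.2), (4.3) and the boundedness of $W_u$,
$$-\tau\dot Q_1(u,u)=\int W_u\big(F(u_\tau)-F(u_{-\tau})\big)+o(\tau).$$
In case (S) the integral equals $-2\tau\int F(u)\operatorname{div}X+o(\tau)$. In case (C) it equals $-\tau\dot Q_2(F(u),F(u))+o(\tau)$, again by (4.2).

We divide by $\tau$ and let $\tau\to0$. Then we take $X(x)=x\,\chi(x/R)$, where $\chi$ is a cutoff equal to $1$ near $0$. As $R\to\infty$, we have $\operatorname{div}X\to N$ and $Z_\theta\to2N-\theta$ boundedly. This gives $(N-2s)\mathcal T(u)+N\mu\|u\|_2^2=2(N+\alpha)\mathcal N(u)$. ∎

## 5. Failure of the identity: a Cantor set of spheres

In this Section we are in case (S), and $s,\sigma$ are as in Theorem 1.5. We set $\beta:=2s$. Replacing $u$ by $u(\theta\,\cdot)$ and $f$ by $\theta^{2s}f$, it is enough to prove the theorem for one value of $\mu$.

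We look for a source $f(u)$ which is a sum of smoothed indicator functions of nested annuli. The annuli of generation $k$ will be the components of a superlevel set $\{u>t_k\}$.

### 5.1 Radial potentials near a large sphere

Let $\Lambda(x):=\frac\beta2|x|^{\beta-1}$ for $x\in\mathbb R$, and
$$\psi(y):=\Lambda*\mathbf 1_{(-1,1)}(y)=\tfrac12\big(\operatorname{sgn}(y+1)|y+1|^\beta-\operatorname{sgn}(y-1)|y-1|^\beta\big),\qquad b:=\psi(1)=2^{\beta-1}.$$
The function $\psi$ is even, strictly decreasing on $[0,\infty)$ and smooth in $(-1,1)$, with $\psi(0)=1$ and $\psi''(0)<0$.

Given $R>2$, we regard a radial function of $z\in\mathbb R^N$ as a function of $x=|z|-R\ge-R$. For bounded $w$ supported in $[-2,2]$ we set $\mathcal Kw:=c_*K_\mu*w$, the convolution being taken in $\mathbb R^N$. The constant is fixed by $c_*\int_{\mathbb R^{N-1}}I_{2s}(1,z')\,dz'=\frac\beta2$; the integral converges because $\beta<1$.

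**Lemma 5.1.** *There are kernels $\Lambda_0,\Lambda_1$ and a constant $C=C(N,s)$ such that:*

*(a) $\mathcal Kw(x)=\int\Lambda_0(x,y)w(y)\,dy$, with $0<\Lambda_0(x,y)\le C\Lambda(x-y)$;*

*(b) $|(\mathcal Kw)'(x)|\le C\int|x-y|^{\beta-2}|w(y)|\,dy$ for $x\notin\operatorname{supp}w$;*

*(c) if $w\in BV$, then $\mathcal Kw$ is locally absolutely continuous and $(\mathcal Kw)'(x)=\int\Lambda_1(x,y)\,dw(y)$.*

*Moreover, for every $\eta>0$ there are $\mu_0,R_0>0$ such that, if $\mu\le\mu_0$ and $R\ge R_0$,*

*(d) $|\Lambda_i(x,y)-\Lambda(x-y)|\le\eta\Lambda(x-y)$ for $|x|\le1/\eta$, $|y|\le2$ and $i=0,1$.*

**Proof.** For $|z|=R+x$ put
$$\Lambda_i(x,y):=c_*\int_{|z'|=R+y}K_\mu(z-z')\Big(\frac{z\cdot z'}{|z||z'|}\Big)^i\,dS(z').$$
The formulas in (a) and (c) follow from polar coordinates. Since $H_t$ is radially decreasing, $K_\mu\le I_{2s}$ and $|\nabla K_\mu|\le|\nabla I_{2s}|$. Every sphere $\Sigma$ satisfies
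$$\int_{\Sigma\setminus B_t(z)}|z-z'|^{-\theta}\,dS(z')\le Ct^{N-1-\theta}\qquad\text{for }\theta>N-1.\tag{5.1}$$
Taking $t=|x-y|$ gives the bounds in (a) and (b).

For (d), rescale by $\varrho:=|x-y|$. Then $\varrho^{1-\beta}\Lambda_i$ is the same integral with $\mu\varrho^\beta$ in place of $\mu$, a sphere of radius $(R+y)/\varrho$, and a point at distance $1$ from it. As $\mu\to0$ and $R\to\infty$, on bounded neighborhoods of this point the sphere converges to a hyperplane, the weight to $1$, and the kernel to $I_{2s}$. The tails are uniformly small by (5.1). So the limit is $\frac\beta2$, uniformly in the stated range. ∎

### 5.2 A tree of annuli

All the parameters depend on one small number $\kappa$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\kappa\to0$. In Sections 5.2–5.4, the constants $C,c$ depend only on $N,s,\sigma$. Set
$$q:=\kappa^\sigma,\qquad\lambda:=\kappa^{(1-\sigma)/\beta},\qquad\omega:=1/\log(1/\kappa),$$
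so that $q\lambda^\beta=\kappa$. Passing from one generation to the next will multiply widths by $\lambda$, sources by $q$ and potentials by $\kappa$. Set also
$$D:=\omega\kappa^{1/2},\qquad\ell_*:=\omega D^2,\qquad\xi_*:=\omega^2\kappa D,\qquad n:=\lceil\omega^{-3}\kappa^{-2}q^{-1}\rceil,$$
$$d:=\xi_*/n,\qquad M:=nq\lambda,\qquad\nu:=\lambda D/\kappa.$$
Directly from the definitions,
$$D^2=o(\kappa),\quad\ell_*=o(D^2),\quad D\xi_*=o(\kappa\ell_*),\quad D\ell_*=o(\xi_*),\quad\nu=o(M\xi_*).\tag{5.2}$$

Up to powers of $\omega$, both $\frac M{d\kappa\ell_*}$ and $\frac{q\lambda}{d^2D}$ are comparable to $\lambda\kappa^{-15/2-\sigma}$. This is a positive power of $\kappa$ exactly when $\sigma<\frac{1-15s}{1+2s}$. Hence
$$M/d=o(\kappa\ell_*),\qquad q\lambda d^{-2}=o(D).\tag{5.3}$$
In particular $\lambda\le\nu\le M$, $M=o(d)$, $M=o(\xi_*)$ and $n\lambda=o(1)$.

Finally, define $\delta,\eta$ by $\delta^\beta=\eta=\lambda^2$, and take $\mu\le\mu_0$, $R\ge R_0$ as in Lemma 5.1. We fix an external potential $\phi\in C^1([-R,\infty))$ with
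$$|\phi|+|\phi'|\le\eta.\tag{5.4}$$

Consider the rooted tree in which each node $I$ has $2n$ children $J=(I,\pm,i)$, $1\le i\le n$. The root is $\emptyset$, and $|I|$ denotes the generation of $I$. Let $\mathcal Z$ be the set of nonincreasing functions $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1-\delta)$ and to $0$ on $(1+\delta,\infty)$. It is convex and compact in $L^1$.

A *configuration* assigns to every node a width parameter, an offset and two edge profiles:
$$\ell_I\in[-\ell_*,\ell_*],\qquad\xi_I\in[-\xi_*,\xi_*],\qquad\zeta_I^\pm\in\mathcal Z.$$
With the product topology, the configurations form a compact convex subset of a locally convex space.

Given a configuration, define $D_I\in(0,1)$ by
$$(1+\ell_I)\big(\psi(D_I)-b\big)=\psi(D)-b.\tag{5.5}$$
Since $\ell_*=o(D^2)$, the number $D_I$ is well defined, depends continuously on $\ell_I$, and equals $(1+o(1))D$. This choice will prevent an error in the width of $I$ from being passed to its children.

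The half-widths and the centers are
$$r_I:=\lambda^{|I|}(1+\ell_I)^{1/\beta},\qquad c_\emptyset:=0,\qquad c_J:=c_I+r_Iy_J,\qquad y_J:=\xi_I\pm(D_I+id).$$
When a node $I$ is fixed, we write $k:=|I|$ and $y:=(x-c_I)/r_I$, and set
$$e_I^\pm:=c_I\pm r_I,\qquad I^*:=\{|y|\le2\},\qquad\chi_I(x):=\zeta_I^\pm(|y|)\ \text{ for }\pm y\ge0.$$
The centers of the children are $d\,r_I$-separated, and $\lambda=o(d)$. So the intervals $J^*$ are pairwise disjoint and contained in $\{|y|\le2D\}$.

Let $h_I:=\sum q^{|I'|}\chi_{I'}$, the sum running over $I$ and all its descendants, and put
$$h:=h_\emptyset,\qquad u:=\mathcal Kh+\phi,\qquad B_I:=u-\mathcal Kh_I .$$
Then $0\le h\le2$ and $\operatorname{supp}h\subset[-2,2]$. Summing geometric series of ratio $2M$,
$$\int h_I\le C(q\lambda)^k,\qquad\int(h_I-q^k\chi_I)\le CM(q\lambda)^k.\tag{5.6}$$

### 5.3 Estimates uniform in the generation

By Lemma 5.1(d) and the choice of $\delta$ and $\eta$,
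$$q^k\mathcal K\chi_I(x)=\kappa^k\big((1+\ell_I)\psi(y)+O(\lambda^2)\big)\qquad\text{for }|x|\le1/\eta.\tag{5.7}$$
Using Lemma 5.1(a) for $|x|>1/\eta$, together with $0\le h-\chi_\emptyset\le2q$, we deduce
$$\sup_{x\ge-R}|u(x)-\psi(x)|=o(1).\tag{5.8}$$

**Lemma 5.2.** *For every configuration and every node $I$ the following statements hold.*

*(i) On $I^*$ we have $|B_I'|\le C\nu\kappa^k\lambda^{-k}$. With $\mathcal R_I:=\kappa^{-k}\sum_J\mathcal Kh_J\ge0$, the sum running over the children of $I$,*
$$u(x)=B_I(c_I)+\kappa^k\big[(1+\ell_I)\psi(y)+\mathcal R_I(x)+O(\nu)\big]\quad\text{on }I^*.$$

*(ii) We have $\mathcal R_I=O(M)$ for $|y|\ge\frac12$. If $c_J$ is a child center nearest to $x\in I^*$, and $y':=(x-c_J)/r_J$ satisfies $|y'|\ge1$, then*
$$\mathcal R_I(x)=\kappa(1+\ell_J)\psi(y')+O(M/d).$$

*(iii) For $\frac12\le\pm y\le2$ we have $\mp u'(x)\ge c\,\kappa^k\lambda^{-k}\big(\big||y|-1\big|+\delta\big)^{\beta-1}$ almost everywhere.*

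**Proof.** (i) Let $A_k$ be the supremum of $\lambda^k\kappa^{-k}|B_I'|$ on $I^*$, over the nodes of generation $k$. By (5.4), $A_0\le\eta\le\nu$. For a child $J$ of $I$,
$$B_J=B_I+q^k\mathcal K\chi_I+\sum_{J'\ne J}\mathcal Kh_{J'},$$
where $J'$ runs over the other children. We estimate derivatives on $J^*$ in units of $\kappa^k\lambda^{-k}$.

By Lemma 5.1(c),(d), the second term contributes at most $C|\Lambda(1+y)-\Lambda(1-y)|+C(\delta+\eta)\le CD$. By Lemma 5.1(b), (5.6) and (5.3), the third term contributes at most
$$Cq\lambda\sum_{j\ge1}(jd)^{\beta-2}\le Cq\lambda d^{-2}\le D.$$
Thus $A_{k+1}\le\frac\lambda\kappa(A_k+CD)$. Since $\lambda=o(\kappa)$, induction gives $A_k\le C\nu$. The expansion of $u$ now follows from (5.7).

(ii) We use Lemma 5.1(a) and (5.6). The children and their descendants have total mass $O(M(q\lambda)^k)$, supported in $\{|y|\le2D\}$. This gives the first claim.

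For the second, the subtrees of the children $J'\ne J$ lie at distance at least $d\lambda^k/4$ from $x$, and contribute $O(Md^{\beta-1})$. The strict descendants of $J$ lie at distance at least $r_J/2$, and contribute $O(\kappa M)$. The node $J$ itself is covered by (5.7).

(iii) By symmetry let $y\in[\frac12,2]$, and set $t:=|y-1|+\delta$. The measure $-d\chi_I$ is the difference of two probability measures. The positive one lies within distance $t\,r_I$ of $x$, and the other at distance at least $2t\,r_I$. By Lemma 5.1(c),(d),
$$-(\mathcal K\chi_I)'(x)\ge\tfrac\beta2(t\,r_I)^{\beta-1}\big(1-\eta-(1+\eta)2^{\beta-1}\big).$$
By (i) and Lemma 5.1(b), the other terms of $u'$ are $O(M\kappa^k\lambda^{-k})$, and they are absorbed. ∎

By (iii), there is a constant $c_1\in(0,1)$ such that, with $\varepsilon:=c_1\delta^\beta$,
$$|u(x)-u(e_I^\pm)|\ge\varepsilon\kappa^k\qquad\text{if }\tfrac12\le\pm y\le2\text{ and }\big||y|-1\big|\ge\delta.\tag{5.9}$$

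We want both edges of every annulus of generation $k$ to lie at the level
$$t_k:=b+\tau\sum_{j<k}\kappa^j,\qquad\tau:=\psi(D)-b+\kappa b .$$
Let $\bar u_I:=\frac12(u(e_I^+)+u(e_I^-))$. For each node $I$ and each child $J$ of $I$, we measure the defects by
$$\mathsf S_\emptyset:=\bar u_\emptyset-b,\qquad\mathsf S_J:=\kappa^{-k}(\bar u_J-\bar u_I)-\tau,\qquad\mathsf F_I:=\kappa^{-k}\big(u(e_I^+)-u(e_I^-)\big).$$

**Lemma 5.3.** *Let $\kappa$ be small. For every configuration and every node $I$, we have $\pm\mathsf S_I>0$ if $\ell_I=\pm\ell_*$, and $\pm\mathsf F_I>0$ if $\xi_I=\pm\xi_*$.*

**Proof.** **Step 1:** *The widths.* For the root, $\mathsf S_\emptyset=b\ell_\emptyset+O(M)$, and $M=o(\ell_*)$.

Let $J$ be a child of $I$. At the points $e_J^\pm$ we have $\big||y|-D_I\big|\le3\xi_*$, and so $\psi(y)=\psi(D_I)+O(D\xi_*)$. By Lemma 5.2(i),(ii),
$$\mathsf S_J=(1+\ell_I)(\psi(D_I)-b)+\kappa b(1+\ell_J)-\tau+O(D\xi_*+M/d).$$
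By (5.5), (5.2) and (5.3), this equals $\kappa b\,\ell_J+o(\kappa\ell_*)$.

**Step 2:** *The offsets.* The term $B_I$ contributes $O(\nu)$ to $\mathsf F_I$. The node $I$ contributes $O(\lambda^2)$, by (5.7). The strict descendants of its children contribute $O(M^2)$, by (5.6).

Set $\Xi(y):=\Lambda(1-y)-\Lambda(1+y)$. This function is odd and smooth in $(-1,1)$, with $\Xi'\ge\beta(1-\beta)$. Since $r_J/r_I=\lambda(1+O(\ell_*))$, by (5.7) each child $J$ contributes
$$q(1+\ell_I)\int_{|y-y_J|<r_J/r_I}\Xi(y)\,dy+O(\kappa\lambda^2)=2q\lambda\big(\Xi(y_J)+O(D\ell_*+\lambda)\big).$$
Pairing the children $(I,+,i)$ and $(I,-,i)$, we get
$$\mathsf F_I=2q\lambda\sum_{i=1}^n\big[\Xi(D_I+id+\xi_I)-\Xi(D_I+id-\xi_I)\big]+O\big(MD\ell_*+M^2+\nu\big).$$
The first term has the sign of $\xi_I$, and modulus at least $4\beta(1-\beta)M|\xi_I|$. The error is $o(M\xi_*)$ by (5.2) and (5.3). ∎

### 5.4 A fixed point and the nonlinearity

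Fix a smooth nondecreasing $\Gamma:\mathbb R\to[0,1]$ with $\Gamma=0$ on $(-\infty,-1]$ and $\Gamma(-t)=1-\Gamma(t)$. Define
$$g(t):=\sum_{k\ge0}q^k\,\Gamma\Big(\frac{t-t_k}{\varepsilon\kappa^k}\Big).$$
The function $g$ is bounded and nondecreasing, and vanishes on $(-\infty,b-\varepsilon]$. It does not depend on $\mu$, $R$ or $\phi$. Since $q=\kappa^\sigma$,
$$|g(t)-g(t')|\le\sum_kq^k\min\{1,C_\kappa\kappa^{-k}|t-t'|\}\le C_\kappa'|t-t'|^\sigma.$$

**Proposition 5.4.** *Let $\kappa$ be small, $\mu\le\mu_0$ and $R\ge R_0$, and let $\phi$ satisfy (5.4). Then there is a configuration for which $h=g(u)$ almost everywhere. Moreover $\{u>b\}=(-r_\emptyset,r_\emptyset)$.*

**Proof.** **Step 1:** *The fixed point.* To a configuration we associate a new one as follows. We replace $\ell_I$ by the projection of $\ell_I-\mathsf S_I$ onto $[-\ell_*,\ell_*]$, and $\xi_I$ by the projection of $\xi_I-\mathsf F_I$ onto $[-\xi_*,\xi_*]$. We replace $\zeta^\pm_I$ by
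$$\tilde\zeta_I^\pm(t):=\Gamma\Big(\frac{u(c_I\pm r_It)-u(e_I^\pm)}{\varepsilon\kappa^k}\Big),\qquad t\in[\tfrac12,2],$$
extended by $1$ on the left and by $0$ on the right. Lemma 5.2(iii) and (5.9) show that $\tilde\zeta_I^\pm\in\mathcal Z$.

This map is continuous. Indeed, if configurations converge, the corresponding functions $h$ are bounded and converge in $L^1$. By Lemma 5.1(a), the continuous functions $u$ then converge uniformly.

The Schauder–Tychonoff theorem provides a fixed point. By Lemma 5.3, at this point $|\ell_I|<\ell_*$ and $|\xi_I|<\xi_*$. Hence $\mathsf S_I=\mathsf F_I=0$ for every $I$. By induction on $k$,
$$u(e_I^\pm)=t_k,\qquad\chi_I=\Gamma\Big(\frac{u-t_k}{\varepsilon\kappa^k}\Big)\ \text{ a.e. on }\{\tfrac12\le|y|\le2\}.\tag{5.10}$$

**Step 2:** *The level sets.* Let $x\in I^*\setminus\bigcup_JJ^*$, so that $h(x)=\sum_{j<k}q^j+q^k\chi_I(x)$. By Lemma 5.2 and (5.10),
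$$\kappa^{-k}(u(x)-t_k)=(1+\ell_I)(\psi(y)-b)+\mathcal R_I(x)+o(\kappa),\qquad0\le\mathcal R_I(x)\le\kappa\psi(2)+o(\kappa).$$
We have $\ell_*=o(\kappa)$, $\tau=1-b+\kappa b+o(\kappa)$ and $\psi(2)<b<1$. It follows that
$$t_k-\kappa^k\le u(x)\le t_{k+1}-\varepsilon\kappa^{k+1}.$$

By the upper bound, the terms of $g(u(x))$ with index $j>k$ vanish. For $k\ge1$ we have $t_k-\kappa^k\ge t_{k-1}+\varepsilon\kappa^{k-1}$, so the terms with $j<k$ equal $q^j$.

The term with $j=k$ equals $q^k\chi_I(x)$. For $|y|\ge\frac12$ this is (5.10). For $|y|\le\frac12$ it follows from
$$u(x)-t_k\ge\kappa^k\big(\psi(\tfrac12)-b-o(1)\big)\ge\varepsilon\kappa^k.$$
Thus $h=g(u)$ a.e. on $I^*\setminus\bigcup_JJ^*$.

Outside $\emptyset^*$ we have $h=0$, and $u\le\psi(2)+o(1)<b-\varepsilon$ by (5.8). The remaining points form the set $\bigcap_k\bigcup_{|I|=k}I^*$, which is null because $2n\lambda<1$. The description of $\{u>b\}$ follows from these bounds and Lemma 5.2(iii). ∎

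### 5.5 Proof of Theorem 1.5

We take $\mu\le\mu_0$ so small that $2\mu<c_*$. Since $g\ge1$ on $[1,\infty)$, both nonlinearities below satisfy $F(2)\ge c_*>2\mu$. Being bounded and zero near the origin, they satisfy (S) and (BL). Every solution obeys
$$\mathcal J(u)=\int\Big(\tfrac12f(u)u-F(u)\Big),\qquad\mathcal T(u)\le\int f(u)u,\qquad\mathcal P(u)=N\mathcal J(u)-s\mathcal T(u).\tag{5.11}$$

**Proof of (i).** Take $\phi=0$ and $f:=c_*g$. For each $R\ge R_0$, Proposition 5.4 gives a positive radial solution $u_R=K_\mu*f(u_R)\in H^{2s}$. The set $\{u_R>b\}$ is an annulus of middle radius $R$. So these solutions are distinct, and none is radially nonincreasing.

As $\kappa\to0$ we have $h\to\mathbf 1_{(-1,1)}$ in $L^1$, and $F(t)\to c_*(t-b)_+$ uniformly on $[0,2]$. Moreover $F(u_R)=0$ where $h=0$. Set
$$\Theta:=\int_{-1}^1\psi=\frac{2^{\beta+1}}{\beta+1},\qquad V:=c_*|\mathbb S^{N-1}|R^{N-1}.$$
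By (5.8), uniformly for $R\ge R_0\ge1/\eta$,
$$\int f(u_R)u_R=V(\Theta+o(1)),\qquad\int F(u_R)=V(\Theta-2b+o(1)).$$
Since $2b-\frac\Theta2=s\Theta$, (5.11) yields
$$\mathcal P(u_R)\ge V\big((N-1)s\Theta+o(1)\big)>0$$
for small $\kappa$. ∎

**Proof of (ii).** We place a large negative plateau inside the annulus. The parameters $\kappa$ and $\mu$ are now fixed.

**Step 1:** *The plateau.* For $L>10$ and $R\gg L$ we use the radial coordinate $r:=|z|-R+L$. Let
$$\epsilon_0:=\frac\eta{1+\|\Gamma'\|_\infty},\qquad\Phi:=\mu\epsilon_0\,K_\mu*\Gamma(-r).$$
Then $\Phi$ is radially nonincreasing, $0\le\Phi\le\epsilon_0$, and $\phi:=-\Phi$ satisfies (5.4).

As $R-L\to\infty$, the function $\Phi(r)$ converges in $C^1_{loc}$ to the planar profile $\Phi_\infty:=\mu\epsilon_0K_\mu*\Gamma(-z_1)$. This profile satisfies
$$\Phi_\infty>0,\qquad\Phi_\infty'<0,\qquad\Phi_\infty(r)+\Phi_\infty(-r)=\epsilon_0.\tag{5.12}$$
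So there is $c_2>0$, independent of $L$, such that $\Phi\ge c_2$ and $-\Phi'\ge c_2$ on $[-2,2]$ when $R-L$ is large.

Let $u=Y-\Phi$ be given by Proposition 5.4, with $Y:=\mathcal Kh>0$. By Lemma 5.1(a),(b), we can fix $L$, independently of $R$, so that $Y+|Y'|\le c_2/4$ for $r\le2$. Then
$$u'>0\ \text{on }[-2,2],\qquad u(1)<0,\qquad u\le u(-1)\ \text{for }r\le-1,\qquad u\ge u(1)\ \text{for }r\ge1.$$

Define $f$ as follows:

- $f:=-\mu\epsilon_0$ on $(-\infty,u(-1)]$;
- $f(u(r)):=-\mu\epsilon_0\Gamma(-r)$ for $|r|\le1$;
- $f:=c_*g$ on $[u(1),\infty)$.

This function is bounded, nondecreasing, of class $C^{0,\sigma}$, and zero near the origin. It satisfies $f(u)=c_*h-\mu\epsilon_0\Gamma(-r)$ almost everywhere. Hence $u=K_\mu*f(u)$ is a sign-changing solution.

**Step 2:** *The energy.* For $t\le u(-1)$, an integration by parts gives
$$F(t)=\mu\epsilon_0(|t|-t_*),\qquad t_*:=\int_{-1}^1\Gamma'(r)\,(\Phi-Y)(r)\,dr.$$
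Since $h\ge1$ for $|x|\le\frac12$, we have $Y\ge c_3>0$ for $|r|\le1$, with $c_3$ independent of $R$. As $\Gamma'$ is even, (5.12) yields
$$\limsup_{R\to\infty}t_*\le\frac{\epsilon_0}2-c_3 .$$

On the ball $\{r\le-1\}$ we have
$$\tfrac12f(u)u-F(u)=\mu\epsilon_0\big(t_*-\tfrac12|u|\big).$$
The average of $|u|$ over this ball tends to $\epsilon_0$ as $R\to\infty$. Indeed, $\epsilon_0-\Phi$ and $Y$ tend to $0$ as $r\to-\infty$, uniformly in $R$.

Outside the ball, the integrand $\frac12f(u)u-F(u)$ is bounded uniformly in $R$. It is supported in $\{|r|\le1\}\cup\{|x|\le2\}$, a set of measure $O(R^{N-1})$. By (5.11),
$$\limsup_{R\to\infty}\frac{\mathcal J(u)}{|B_R|}\le-\mu\epsilon_0c_3<0.$$
Choosing $R$ large concludes the proof. ∎
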